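\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\def\scs#1{{\rm scs}(#1)}

\title{\bf On the smallest critical sets of Latin squares and Latin hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A {\sf critical set} of a Latin square or hypercube $L$ is a minimal set of
entries that determines $L$, and $\scs{L}$ is the least size of such a set.
We prove that over the Latin squares of large order $n$,
$$n^2-\sqrt[3]{19}\,n^{5/3}\le \max\scs{L}\le n^2-1.06\,n^{5/3}.$$
This improves both bounds of Ghandehari, Hatami and Mahmoodian, and shows that
the constant $e$ in their lower bound is not sharp. We also find the order of
the second term in every fixed dimension $d\ge2$: over the $d$-dimensional
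Latin hypercubes of order $n$,
$$\max\scs{L}=n^d-\Theta\big(n^{d-1/(d+1)}\big).$$
\end{abstract}
{\sc Keywords:} Critical sets; Latin squares; Latin hypercubes; Trades.

\section{Introduction}
Fix $d\ge2$, put $k=d+1$, and let $V_1,\ldots,V_k$ be disjoint sets of $n$
{\sf points} each. A {\sf word} is an element of $V_1\times\cdots\times V_k$.
A {\sf line in direction $i$} consists of the $n$ words with given coordinates
in all places other than $i$. A {\sf Latin hypercube} of dimension $d$ and
order $n$ is a set of words, called {\sf entries}, which meets every line
exactly once. A {\sf partial Latin hypercube} meets every line at most once.
For $d=2$ these are Latin squares and partial Latin squares, and the points
are the rows, columns and symbols. A subset of a Latin hypercube $L$ is
{\sf uniquely completable} if no other Latin hypercube on the same points
contains it. A minimal subset with this property is a {\sf critical set}, and
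$\scs{L}$ is the least size of a critical set of $L$.

The {\sf shadow} of a partial Latin hypercube is the set of lines that meet
it. A nonempty partial Latin hypercube $T$ is a {\sf trade} if it has a
{\sf mate}, that is, a partial Latin hypercube which is disjoint from $T$ and
has the same shadow. A partial Latin hypercube $S$ is {\sf trade-free} if it
contains no trade. Equivalently, no other partial Latin hypercube has the
shadow of $S$. For $S\subseteq L$ this says exactly that $L\setminus S$ is
uniquely completable. So if $u(P)$ is the largest size of a trade-free subset
of $P$, then
$$\scs{L}=n^d-u(L).$$

The minimum of $\scs{L}$ over the Latin squares of order $n$ is
$\lfloor n^2/4\rfloor$, by a recent result of Bean~{\bf\cite{Bean}}. For the
maximum, Ghandehari, Hatami and Mahmoodian~{\bf\cite{GHM}} obtained
$$n^2-(e+o(1))n^{5/3}\le\max\scs{L}\le n^2-\frac{\sqrt\pi}{2}n^{3/2},$$
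and Hatami and Qian~{\bf\cite{HQ}} asked for an improvement. Nie, Spiro and
Verstra\"ete~{\bf\cite{NSV}} do not discuss critical sets, but their bound for
triangle-free subhypergraphs gives $u(L)\ge n^{5/3-o(1)}$ when it is applied
to a Latin square. We are concerned here with the coefficient of $n^{5/3}$,
and with higher dimensions.

In Section~2 we find large trade-free sets in every Latin hypercube, with a
finer analysis for squares. In Section~3 we construct a random Latin hypercube
which is unlikely to contain any prescribed large set of words. The lower
bounds are proved in Section~4. For the Latin squares of large order $n$,
Theorems~\ref{upper2} and~\ref{lower2} give
$$n^2-\sqrt[3]{19}\,n^{5/3}\le \max\scs{L}\le n^2-1.06\,n^{5/3},$$
where $\sqrt[3]{19}=2.668\ldots<e$. For the Latin hypercubes of dimension $d$
and large order $n$, Theorems~\ref{upperd} and~\ref{lowerd} give
$$n^d-C_d\,n^{d-1/(d+1)}\le\max\scs{L}\le n^d-\tfrac13\,n^{d-1/(d+1)}.$$
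To obtain the last lower bound by the method of~{\bf\cite{GHM}}, one would
need the number of Latin hypercubes up to a factor $\exp(O(n^{d-1/k}))$. The
estimate $((1+o(1))n/e^d)^{n^d}$ of~{\bf\cite{Keevash,LL}} is too coarse for
this, and the construction of Section~3 takes its place.

We use three standard probabilistic tools. The first is Harris's inequality:
decreasing events in a product space are positively correlated. The second
follows from Talagrand's inequality ({\bf\cite{AS}}, Section~7.7). Let $X$ be
a nonnegative integer function of independent trials with $X=O(q)$. Suppose
that one trial changes $X$ by $O(1)$, and that $X\ge s$ can always be
certified by at most $2s$ trials. Then
\begin{equation}\label{tal}
\Pr\big(|X-E(X)|>q^{2/3}\big)\le \exp(-\Omega(q^{1/3})).
\end{equation}
The third is the local lemma in the following form ({\bf\cite{HSS}},
Theorem~2.1). Suppose that some bad events are determined by independent
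variables, and that each shares a variable with at most $\Delta$ others and
has probability at most $x(1-x)^\Delta$, where $0<x<1$. Then they can all be
avoided, and an event $A$ which shares a variable with at most $b$ of them
satisfies
\begin{equation}\label{lll}
\Pr(A\mid\mbox{no bad event occurs})\le(1-x)^{-b}\Pr(A).
\end{equation}

\section{The upper bound}
In this section $L$ is an arbitrary Latin hypercube, and all estimates are
uniform in $L$. For a word $y\notin L$, let $y^i$ be the entry on the line
through $y$ in direction $i$. If $T\subseteq L$ is a trade with mate $T'$, then
every $y\in T'$ lies outside $L$ and has $y^1,\ldots,y^k\in T$. Also, for each
$x\in T$ and each $i$, exactly one $y\in T'$ has $y^i=x$.

We begin with a short argument which works in all dimensions. As
in~{\bf\cite{NSV}}, we map the points randomly to a template and then delete
some entries. Our template is the complement of the classical critical set of
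the cyclic Latin square (see~{\bf\cite{CvR,Bean}}).

\begin{theorem}\label{upperd}
For fixed $d\ge2$ and large $n$, every Latin hypercube $L$ of dimension $d$
and order $n$ has $\scs{L}\le n^d-\frac13n^{d-1/(d+1)}$.
\end{theorem}
\begin{proof}
Let $m$ be the least odd integer with $m^k\ge4n$, and let $I$ be the set of
integers of absolute value less than $m/2$. Give the points independent
uniform labels in $I$. For a word $x$, let $X(x)$ and $Y(x)$ be the labels of
$x_1$ and $x_2$, and let $Z(x)\in I$ be congruent modulo $m$ to the sum of the
other labels. Call $x$ {\sf level} if $X(x)+Y(x)+Z(x)=0$. This has probability
$\rho=(3m^2+1)/(4m^3)$.

Call $y\notin L$ {\sf bad} if $y,y^1,\ldots,y^k$ are all level. The labels of a
level word sum to $0$ modulo $m$. So a level word $y\notin L$ is bad exactly
when, for each $i$, the $i$-th points of $y$ and $y^i$ have the same label.
Hence $y$ is bad with probability $\rho m^{-k}$. Let $S$ be the set of level
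entries, with $y^1$ removed for each bad $y$. Then
$$E(|S|)\ge\rho n^d(1-nm^{-k})\ge
\Big(\frac9{16}\,4^{-1/k}-o(1)\Big)n^{d-1/k}>\frac13n^{d-1/k}.$$

Suppose that $T\subseteq S$ is a trade with mate $T'$. Choose $x\in T$ with
$X(x)-Y(x)$ largest, and $y\in T'$ with $y^3=x$. Put $h=X(y)+Y(y)+Z(y)$. Since
$y^1$ and $y^2$ are level, the values of $X-Y$ at these two entries of $T$ are
$X(x)-Y(x)-h$ and $X(x)-Y(x)+h$. Therefore $h=0$. But then $y$ is bad, and
$y^1\notin S$. This contradiction shows that $S$ is trade-free.
\end{proof}

For the rest of the section let $d=2$. For $y\notin L$ we call
$\{y^1,y^2,y^3\}$ a {\sf triangle}, and say that it {\sf uses direction $i$ at
$y^i$}. Its entries meet pairwise in three distinct points. They span two rows,
two columns and two symbols, and we call these six points a {\sf box}. A box
contains either three entries and one triangle, or four entries any three of
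which form a triangle. In the second case it is an {\sf intercalate}. Each
direction at an entry $\tau$ is used by $n-1$ triangles, which lie in distinct
boxes, and each point outside $\tau$ lies in exactly one of these boxes. Thus
$\tau$ lies in between $n-1$ and $3(n-1)$ boxes, and at most three of them
contain any given point outside $\tau$. Let $i(\tau)\le n-1$ be the number of
intercalates containing $\tau$.

Fix $K>0$. Form a random set $U$ by taking each point of $V_i$ independently
with probability $p_i$, where
\begin{equation}\label{probs}
p_1p_2p_3=K/n,\qquad p_1,p_2,p_3=O(n^{-1/3}).
\end{equation}
Let $L[U]$ be the set of entries inside $U$. We explore it from an entry $\tau$
in generations: first the boxes inside $U$ that contain $\tau$, then those
that contain their entries, and so on.

We compare this with a random tree ${\cal T}(\tau)$ whose nodes are labelled
by entries. Its root is $\tau$. At a node $\sigma$, each box containing
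$\sigma$ is attached an independent Poisson number of times, with mean $K/n$,
and the other entries of each attached box become children of $\sigma$. A node
has at most $6K$ children on average. Call a finite tree {\sf clean} if, when
its boxes are added in breadth-first order, each brings three new points, and
at each stage the nodes are the only entries of $L$ on the points so far used.

\begin{lemma}\label{tree}
Fix $D$. Choose $\tau\in L$ uniformly and condition on $\tau\in L[U]$. The
first $D$ generations of the exploration and of ${\cal T}(\tau)$ can be
coupled so that, with probability $1-o(1)$, they are the same clean tree.
\end{lemma}
\begin{proof}
The truncated tree has bounded expected size, so it suffices to consider trees
of bounded size. We first show that it is clean with probability $1-o(1)$.

When a box $B$ is attached at $\sigma$, its three further points avoid any
given bounded set with probability $1-O(1/n)$. So we may assume that they are
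new, and that none of them forms an entry with two earlier points. An extra
entry created by $B$ must then contain two of its new points. If $B$ is an
intercalate, each such pair already lies in an entry of $B$. Otherwise just one
pair does not, and the entry through that pair has a third point $v\notin B$,
determined by $B$ and $\sigma$. We must show that $v$ is unlikely to be an
earlier point.

If it is, the tree contains a chain of boxes $B=B_0,B_1,\ldots,B_l$, with
consecutive boxes sharing a node and $v\in B_l\setminus B_{l-1}$. Together with
the boxes joining it to the root, the chain forms a subtree with $b\le2D$
boxes. A given labelled subtree with $b$ boxes occurs with probability at most
$n^{-2}(K/n)^b$. We count the labellings of each shape by working outwards from
$B_0$. There are $O(n^3)$ choices for $B_0$, only $O(1)$ for $B_l$, and $O(n)$
for each other box. This makes $O(n^{b+1})$ in all, so the total probability is
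$O(1/n)$.

Next, the points of a clean tree $F$ span no boxes other than those of $F$.
Indeed, take a triangle on these points, and let $B$ be the last box which
introduces one of its entries as a child. Each child in $B$ has only one
earlier point, so the triangle contains at least two children in $B$. If it
contains exactly two, its third entry contains their two earlier points, and so
is their parent. In either case the triangle lies in $B$.

Now let $F$ be a clean tree with root $\tau$ and $b$ boxes. Let $N$ be the sum,
over its nodes of depth less than $D$, of the number of boxes of $L$ through the
node. The truncation of ${\cal T}(\tau)$ equals $F$ with probability
$(K/n)^be^{-KN/n}$. In the exploration, the points of $F$ lie in $U$ with
probability $(K/n)^b$. Every other box through these nodes has a point outside
$F$, and all but $O(1)$ of them have three. By Harris's inequality, none of
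them lies in $U$ with probability at least $(1-o(1))e^{-KN/n}$. So $F$ is at
least $1-o(1)$ times as likely in the exploration as in the tree. Summing over
$F$ gives the coupling.
\end{proof}

We now take $K=12$. Let $g$ solve $g'=e^{-Kg^3}$ with $g(0)=0$, and put
$\theta=g(1)$. Then $\int_0^\theta e^{12x^3}dx=1$, and the power series of this
integral gives
\begin{equation}\label{theta}
0.535<\theta<0.54,\qquad\mbox{so}\qquad K\theta^2<3.5.
\end{equation}
The next proof analyses a random greedy process on a tree, in the manner of
Spencer~{\bf\cite{Spencer}}. It ends with a recursion familiar from cores of
random hypergraphs~{\bf\cite{Molloy}}.

\begin{lemma}\label{block}
Under {\rm(\ref{probs})} we have $E(u(L[U]))\ge(\theta-o(1))Kn$.
\end{lemma}
\begin{proof}
Give each $\sigma\in L[U]$ an independent uniform time $t_\sigma\in[0,1]$, and
declare it {\sf eligible}, independently, with probability
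$$\exp\big(-K(1-i(\sigma)/n)\,g(t_\sigma)^3\big).$$
In order of time, {\sf accept} each eligible entry unless it would be the
fourth accepted entry of an intercalate. Let $S_0$ be the set of accepted
entries. Let $S_{j+1}$ consist of those entries of $S_j$ at which each of the
three directions is used by a triangle contained in $S_j$. A trade in $S_0$ lies
in every $S_j$, so $S_0\setminus S_j$ is trade-free.

Run the same procedure on ${\cal T}(\tau)$, using the boxes of the tree.
Acceptance of a node depends only on the nodes reached from it along paths of
decreasing times. The probability that such a path leads from depth at most $j$
to depth $D$ is at most $(6K)^D/(D-j)!$, which tends to $0$ as $D\to\infty$. So
the procedure is well defined on the tree. Moreover, for fixed $j$,
Lemma~\ref{tree} shows that a random root lies in $S_0\setminus S_j$ with the
same probability in the two models, up to $o(1)$. Since $E(|L[U]|)=Kn$, it
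suffices to show that the root of the tree lies in $S_0$ with probability
$\theta$, and in $S_j$ with probability tending to $0$ as $j\to\infty$,
uniformly in $n$ and $\tau$.

Let $g_\tau(t)$ be the probability that the root is accepted by time $t$. Before
time $t_\tau$, the subtrees of its children evolve independently, each as it
would alone. Call a box at the root {\sf blocking} if it is an intercalate whose
three children are accepted before $t_\tau$. The root is accepted exactly when
it is eligible and no box is blocking. Hence
$$g_\tau'(t)=\exp\Big(-K(1-i(\tau)/n)g(t)^3-\frac Kn\sum_B\
\prod_{\sigma}g_\sigma(t)\Big),\qquad g_\tau(0)=0,$$
where $B$ runs over the intercalates containing $\tau$, and $\sigma$ over the
other entries of $B$. This finite system has a unique solution, namely
$g_\tau=g$ for all $\tau$. So the root is accepted with probability $\theta$.

We define events $A_j(\tau,i)$ on ${\cal T}(\tau)$, for each direction $i$. The
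event $A_0(\tau,i)$ is that the root is accepted. Given $j$, say that a box at
the root {\sf supports} direction $i'$ if it contains an accepted triangle
$\{y^1,y^2,y^3\}$ with $y^{i'}=\tau$, such that $A_j(y^l,l)$ holds in the subtree
of $y^l$ for both $l\ne i'$. The event $A_{j+1}(\tau,i)$ is that the root is
accepted and both directions other than $i$ are supported.

If a node is accepted, the outcome in its subtree is the same as when that
subtree is run alone. Also a box contains at most one accepted triangle. So if a
node $y^l\in S_j$ lies in an accepted triangle of its parent box, then any
accepted triangles using its other two directions lie in boxes attached at
$y^l$. By induction on $j$, the event $A_j(y^l,l)$ then holds. In the same way,
$\tau\in S_j$ implies $A_j(\tau,1)$.

Let $a_j=\max_{\tau,i}\Pr(A_j(\tau,i))$, and fix $t_\tau$. The boxes at the root,
each with all the data below it, form a Poisson process. When the root is
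accepted, the outcome in a box depends only on the data of that box. So we may
divide the boxes into disjoint classes: those which are blocking, and the others
according to the direction, if any, that they would support. The numbers in
these classes are independent Poisson variables, and the mean for a given
direction is at most $(n-1)(K/n)a_j^2$. Averaging over $t_\tau$ gives
$$a_{j+1}\le\theta\big(1-e^{-Ka_j^2}\big)^2.$$
By (\ref{theta}) we have $a_j\le\theta z_j^2$, where $z_0=1$ and
$z_{j+1}=1-\exp(-3.5z_j^4)$. The convex function
$-z^{-4}\ln(1-z)=\sum_{l\ge1}z^{l-4}/l$ has minimum $3.508\ldots$ on $(0,1)$,
attained at $z=0.903\ldots$. Hence $1-\exp(-3.5z^4)<z$ on $(0,1]$, and
$z_j\to0$.
\end{proof}

It remains to combine many such sets. We use Gaussian labels, a choice suggested
by the sharp form of Young's inequality~{\bf\cite{Beckner}}, and a grid whose
mesh varies with the density of the labels.

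\begin{theorem}\label{upper2}
For large $n$, every Latin square $L$ of order $n$ has
$\scs{L}\le n^2-1.06\,n^{5/3}$.
\end{theorem}
\begin{proof}
Give the points independent standard normal labels. The label of an entry is a
vector in $\mathbb R^3$ with density
$f(x,y,z)=(2\pi)^{-3/2}e^{-(x^2+y^2+z^2)/2}$. On the plane $\Pi$ with equation
$x+y+z=0$ we use the coordinates $x,y$, and then
$$\int_\Pi f^{2/3}=\frac1{2\pi}\iint e^{-\frac23(x^2+xy+y^2)}\,dx\,dy
=\frac{\sqrt3}2.$$
Fix $\varepsilon>0$. Choose finitely many disjoint closed squares
$Q_i\subset\Pi$, and numbers $0<f_i<\min_{Q_i}f$, with
$\sum|Q_i|f_i^{2/3}>\sqrt3/2-\varepsilon$. Put $\delta_i=(K/(nf_i))^{1/3}$, and
call the elements of the sets $Q_i\cap\delta_i\mathbb Z^3$ {\sf centres}. For a
centre $a\in Q_i$, let $L_a$ be the set of entries whose label lies in
$a+(-\delta_i/2,\delta_i/2)^3$. For large $n$ these sets are disjoint. Let $S_a$
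be a largest trade-free subset of $L_a$, and let $S=\bigcup S_a$.

Each $L_a$ has the form $L[U]$, with three probabilities which are
$O(n^{-1/3})$ and have product at least $K/n$. After discarding rows at random to
obtain (\ref{probs}), Lemma~\ref{block} applies. Hence
$$E(|S|)\ge(\theta-o(1))Kn\sum_i|Q_i|\delta_i^{-2}
\ge\Big(\frac{\sqrt3}2-\varepsilon-o(1)\Big)\theta K^{1/3}n^{5/3}.$$
Since $\frac{\sqrt3}2\cdot0.535\cdot12^{1/3}>1.0607$, this exceeds $1.06\,n^{5/3}$
when $\varepsilon$ is small.

Suppose that $T\subseteq S$ is a trade with mate $T'$, and put $T_a=T\cap S_a$.
Among the centres with $T_a\ne\emptyset$, choose $a$ with $a_1-a_2$ largest. Take
any $y\in T'$ with $y^3\in T_a$, and let $y^2\in T_b$ and $y^1\in T_c$. Comparing
the points shared by these entries, we get $a_1=b_1$, $a_2=c_2$ and $b_3=c_3$, up
to errors $O(n^{-1/3})$. So with $h=b_3-a_3$, and up to errors of the same order,
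$$b=a+(0,-h,h),\qquad c=a+(-h,0,h).$$
The choice of $a$ now gives $h=O(n^{-1/3})$. Thus $a,b,c$ lie in the same square
$Q_i$, and hence on the same grid, so all the errors vanish. The choice of $a$
then gives $h=0$, that is, $a=b=c$. Therefore the $|T_a|$ words $y\in T'$ with
$y^3\in T_a$ have all their lines in the shadow of $T_a$. They form a mate of
$T_a$, which is impossible. So $S$ is trade-free.
\end{proof}

\section{Random Latin hypercubes}
In this section we construct the hypercubes needed for the lower bound. We start
from an algebraic hypercube with many small subcubes, cover it by randomly chosen
subcubes, and refill each of them. Switching inside an algebraic design has been
used by Keevash~{\bf\cite{Keevash}} and Potapov~{\bf\cite{Potapov}}. The first
step of our covering is the nibble of R\"odl~{\bf\cite{Rodl}}. A hypergraph is
{\sf linear} if any two edges share at most one vertex.

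\begin{lemma}\label{cover}
Fix $r\ge2$ and $a>0$. There is a constant $C$ such that, for large $q$, every
$r$-uniform $q$-regular linear hypergraph on at most $q^a$ vertices has a random
pair of matchings $M,M'$, with no common edge, such that
\begin{enumerate}
\item[{\rm(i)}] $M\cup M'$ covers every vertex;
\item[{\rm(ii)}] each edge of $M$ meets at most one edge of $M'$;
\item[{\rm(iii)}] any $j$ given edges all lie in $M\cup M'$ with probability at
most $(C/q)^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(32r^2)$. Choose $\gamma>0$, and then an integer $R$, so that
$$r\Big(e^{-\gamma R}+\frac{r\gamma^2}{1-e^{-\gamma}}\Big)<\varepsilon,$$
and put $p_i=e^{-\gamma i}$. At first all vertices are alive. In round
$i=0,\ldots,R-1$, activate each edge whose vertices are all alive, independently
with probability $\gamma/(qp_i^{r-1})$. Add to $M$ the activated edges that meet
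no other activated edge. All vertices of activated edges die, and those not
covered by $M$ are {\sf wasted}.

We claim that with probability $1-o(1)$ the following hold for every vertex $v$,
alive or not, and every $i$. After $i$ rounds, $(1+o(1))qp_i^{r-1}$ edges through
$v$ have all their other vertices alive, and $v$ has $(1+o(1))(r-1)qp_i$ living
neighbours. In round $i$, at most $r^2\gamma^2qp_i$ neighbours of $v$ are wasted.

Suppose that the first two statements hold after $i$ rounds. By linearity, any
$l<r$ living vertices all survive the next round with probability
$e^{-\gamma l}+o(1)$. A living vertex is wasted with probability at most
$(1+o(1))r\gamma^2$. So the claim holds in expectation. Now consider the number of
the counted edges at $v$ that are lost, the number of neighbours that die, and
the number that are wasted. Each is at most $rq$. One activation changes each by
at most $r+r^2$, and each counted object is certified by at most two activations.
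So (\ref{tal}) and a union bound prove the claim.

Condition on the event in the claim. Then every vertex has at most $\varepsilon q$
neighbours not covered by $M$. The activation coins may be tossed in advance, so
any $l$ given edges lie in $M$ with probability at most $2(C_0/q)^l$, where
$C_0=R\gamma p_R^{1-r}$.

An {\sf option} of an uncovered vertex $v$ is an edge whose only uncovered vertex
is $v$. There are at least $q/2$ of them. Let each uncovered vertex choose one,
uniformly and independently. For every two options of different vertices which
meet a common edge of $M$, let it be a bad event that both are chosen. This
includes all intersecting options of different vertices. The edges of $M$ that
meet a given option contain fewer than $r^2$ vertices, and each of these lies in
at most $\varepsilon q$ options. So each choice is involved in at most $q^2/32$ bad
events, each of probability at most $4/q^2$. The local lemma applies with
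$x=8/q^2$.

Condition on there being no bad event, and let $M'$ be the set of chosen options.
Then $M'$ is a matching, and (i) and (ii) hold. Given $M$,
Inequality~(\ref{lll}) shows that any $l$ given edges lie in $M'$ with probability
at most $(4/q)^l$. Summing over the ways of dividing $j$ edges between $M$ and
$M'$ gives (iii) with $C=2(C_0+4)$.
\end{proof}

We also need the following fact about primes ({\bf\cite{BHP}}, Theorem~3). For
fixed $w$ and large $x$, the interval $[x-x^{2/3},x]$ contains a prime congruent
to $1$ modulo $w$.

\begin{theorem}\label{random}
For each $d\ge2$ there is a constant $C$ with the following property. For every
large $n$ there are a fixed family ${\cal B}$ of disjoint sets of at most $C$ words,
a random subfamily ${\cal R}\subseteq{\cal B}$, and a random Latin hypercube $L$ of
dimension $d$ and order $n$, such that
\begin{enumerate}
\item[{\rm(a)}] all but at most $Cn^{d-1/3}$ entries of $L$ lie in members of
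${\cal R}$;
\item[{\rm(b)}] any $j$ given members of ${\cal B}$ all lie in ${\cal R}$ with
probability at most $(C/n)^j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $w=2k+1$, and choose a prime $q\equiv1\pmod w$ with $0\le n-wq=O(n^{2/3})$. Let
$\omega\in\mathbb F_q$ have multiplicative order $w$. Let $G$ be the group of the
$wq$ maps $z\mapsto\omega^\lambda z+b$ of $\mathbb F_q$, composed from left to right.
Then
$$A=\{x\in G^k\mid x_1x_2\cdots x_k=1\}$$
is a Latin hypercube of order $wq$.

For $z\in\mathbb F_q^k$, put $z_0=z_k$, and let $B(z)$ be the set of $x\in G^k$ such
that $x_i$ maps $z_{i-1}$ to $z_i$ for all $i$. The exponents $\lambda_i$ of the $x_i$
identify $B(z)$ with $\mathbb Z_w^k$. The product of a word in $B(z)$ fixes $z_0$, so
it is the identity exactly when $\sum\lambda_i=0$. Thus $A\cap B(z)$ is a Latin
hypercube of order $w$, which we call a {\sf tile}. It has $r=w^d$ entries.

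The number of sets $B(z)$ containing a word is the number of fixed points of its
product. This is $q$ for a word of $A$, and at most $1$ for any other word. So the
sets $B(z)\setminus A$ are disjoint, and we let ${\cal B}$ consist of them. If $z\ne z'$
and $x\in B(z)\cap B(z')$, then $z_i\ne z_i'$ for all $i$, and each $x_i$ is
determined by its two prescribed values. Hence the tiles form an $r$-uniform
$q$-regular linear hypergraph on $A$. Take $M,M'$ from Lemma~\ref{cover}, and let
${\cal R}$ consist of the sets $B(z)\setminus A$ whose tiles lie in $M\cup M'$. This
gives (b).

A tile can be replaced by a Latin hypercube on $B(z)$ that is disjoint from $A$,
namely $\sum\lambda_i=1$. It can also be replaced by one that meets $A$ in just one
prescribed entry of the tile. To see this, translate that entry to $0$, let $\pi$ be
the permutation of $\mathbb Z_w$ which exchanges $0$ and $1$, and take
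$\sum\pi(\lambda_i)=k$. For a word of the tile, $\sum\pi(\lambda_i)$ is congruent to the
number of zeros minus the number of ones. Since $w=2k+1$, this is congruent to $k$
only for the word $0$.

A {\sf cluster} is either a tile of $M'$ together with the tiles of $M$ that meet it,
or a tile of $M$ that meets no tile of $M'$. By (i) and (ii), the clusters partition $A$
into sets of at most $r^2$ entries. In a cluster of the first kind, replace each tile of
$M$ so as to keep only the entry that it shares with the tile of $M'$. The tile of $M'$
is then still present, and we replace it by a hypercube disjoint from $A$. In a cluster
of the second kind, replace the tile by a hypercube disjoint from $A$. So every cluster
is a trade with a mate whose words lie in members of ${\cal R}$.

Finally we pass to order $n$. Put $s=n-wq$. Since $|G|$ is odd, for each $h\in G$ the
cells $(g,gh)$, $g\in G$, form a transversal of the table of $G$, and these transversals
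are disjoint. Choose $s$ of them. Move the symbols of the $i$-th one to a new row and a
new column $\infty_i$, put the new symbol $\infty_i$ in their place, and fill the
$s\times s$ corner with a Latin square on the new symbols. This standard prolongation
gives a quasigroup operation $*$ of order $n$ which agrees with $G$ on all but $s|G|$
pairs in $G^2$. With $\infty_i^{-1}=\infty_i$, the equation
$$(\cdots(x_1*x_2)*\cdots)*x_d=x_k^{-1}$$
defines a Latin hypercube $L_0$ of order $n$, and
$|A\setminus L_0|\le(d-1)s|G|^{d-1}$. Obtain $L$ from $L_0$ by replacing every cluster
contained in $L_0$ by its mate. The number of entries not replaced is at most
$n^d-|A|+r^2|A\setminus L_0|=O(n^{d-1/3})$, which gives (a).
\end{proof}

\section{The lower bound}
Both proofs in this section use the fact that every subset of a trade-free set is
trade-free.

\begin{theorem}\label{lowerd}
For each $d\ge2$ there is a constant $C_d$ such that, for every large $n$, some Latin
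hypercube $L$ of dimension $d$ and order $n$ has $\scs{L}\ge n^d-C_dn^{d-1/(d+1)}$.
\end{theorem}
\begin{proof}
A trade-free set of size $j$ is determined by its shadow, which has $j$ lines in each
direction. So there are at most $\binom{n^d}{j}^k\le(en^d/j)^{kj}$ such sets. Take
$C,{\cal R},L$ from Theorem~\ref{random}, and put
$j=\lceil e(2C)^{1/k}n^{d-1/k}\rceil$. By (b), the probability that some trade-free set
of size $j$ has its words in $j$ distinct members of ${\cal R}$ is at most
$$(en^d/j)^{kj}(C/n)^j\le2^{-j}.$$
Fix an outcome in which there is no such set. Then every trade-free subset of $L$ meets
fewer than $j$ members of ${\cal R}$. By (a), and since $k\ge3$,
$$u(L)\le Cj+Cn^{d-1/3}=O(n^{d-1/k}).$$
\end{proof}

For squares we use two known counts. By Theorem~3 of~{\bf\cite{GHM}}, the number $P_j$
of partial Latin squares of order $n$ with exactly $j$ empty cells satisfies
$$P_j\le\binom{n^2}{j}\frac{n!^{\,n+j/n}}{(j/n)!^{\,2n}\,e^{n^2-j}}\,e^{O(n\ln^2n)},$$
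where $x!=\Gamma(x+1)$. The number of Latin squares of order $n$ is
$N\ge n!^{\,2n}/n^{n^2}$ ({\bf\cite{vLW}}, Theorem~17.2). Using
$\binom{n^2}{j}\le(en^2/j)^j$, $x!\ge(x/e)^x$ and $n!^{\,j/n}\le(n/e)^je^{O(n\ln n)}$, we
obtain
\begin{equation}\label{ratio}
\frac{P_j}N\le\Big(\frac{e^3n^5}{j^3}\Big)^je^{O(n\ln^2n)}.
\end{equation}

\begin{theorem}\label{lower2}
All but a fraction $\exp(-\Omega(n^{5/3}))$ of the Latin squares $L$ of order $n$ have
$\scs{L}\ge n^2-\sqrt[3]{19}\,n^{5/3}$.
\end{theorem}
\begin{proof}
Put $s=\lfloor\sqrt[3]{19}\,n^{5/3}/17\rfloor$ and $j=16s$. Let $\beta$ be the fraction
of Latin squares with $u(L)\ge17s$. In such a square we may erase any $j$ entries of a
trade-free set of size $17s$, and the result has $L$ as its only completion. Different
squares therefore give different partial squares, and
$$\beta N\binom{17s}{16s}\le P_j.$$
Since $\binom{17s}{16s}\ge(17^{17}/16^{16})^s/(17s+1)$, Inequality~(\ref{ratio}) gives
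$$\beta\le\Big(\frac{e^3}{19}\Big(\frac{17}{16}\Big)^2\,17^{-1/16}+o(1)\Big)^j.$$
Finally $3+2\ln\frac{17}{16}-\frac1{16}\ln17<2.9442$, while $\ln19>2.9444$. So the
constant in the bracket is less than $1$.
\end{proof}

Theorems~\ref{upperd} and~\ref{lowerd} determine the order of $n^d-\max\scs{L}$ in every
dimension. For squares, Theorems~\ref{upper2} and~\ref{lower2} place
$(n^2-\max\scs{L})/n^{5/3}$ between $1.06$ and $2.67$ for all large $n$. In particular
this ratio does not tend to the constant $e$ of~{\bf\cite{GHM}}. We have not been able to
determine its limit, or to prove that the limit exists.

\end{document}
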